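# A short proof of Vassiliev's theorem on the cohomology of spaces of smooth cubics and quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short argument that computes the rational cohomology of the spaces of smooth plane cubics, plane quartics and cubic surfaces, and of nondegenerate quadratic vector fields on ℂ³. It uses inclusion–exclusion over finite sets of singular points only. Vassiliev's conical resolution and his analysis of non-isolated singularities are replaced by one observation: every infinite singular set that occurs has only even cohomology, of total dimension at most 4.

## 1. Introduction

Cohomology has rational coefficients, and $P_X(t)$ is the Poincaré polynomial of $X$. Let $V$ be one of the four complex vector spaces in the following table, and put $D=\dim V$.

| $V$ | $n$ | $\Phi(t)$ |
|---|---|---|
| cubic forms on $\mathbb C^3$ | 2 | $(1+t^3)(1+t^5)$ |
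| quartic forms on $\mathbb C^3$ | 2 | $(1+t^3)(1+t^5)(1+t^6)$ |
| cubic forms on $\mathbb C^4$ | 3 | $(1+t^3)(1+t^5)(1+t^7)$ |
| triples of quadratic forms on $\mathbb C^3$ | 2 | $(1+t^3)(1+t^5)$ |

For $f\in V$, let $K(f)\subset\mathbb P^n$ be the common zero set of the partial derivatives of $f$ or, in the last case, of its three components. In particular $K(0)=\mathbb P^n$. Put
$$U=\{f\in V: K(f)=\emptyset\},\qquad N=U/\mathbb C^*.$$

**Theorem** (Vassiliev [V, Theorems 1, 3, 4, 5]). *In all four cases $P_N=\Phi$ and $P_U=(1+t)\Phi$.*

### Previous proofs

Vassiliev resolves $V\setminus U$ by means of a topological order complex of all singular sets. There are 13 types of such sets for quartics and 11 for cubic surfaces. Five and seven of these, respectively, are infinite, and each infinite type requires the homology of a link. The last link requires a second spectral sequence and the vanishing theorem for Stein manifolds. The method has been developed further by Gorinov [G], Tommasi [T] and Berdnikov–Gorinov [BG], whose resolutions also have strata for infinite singular sets.

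The other route I know uses the theorem of Peters and Steenbrink [PS] to pass to the moduli space, whose cohomology must then be found separately in each case. For quartics this is Looijenga's computation with the root system $E_7$ [L]. For cubic surfaces one can use the invariant theory of Clebsch and Salmon.

### What is new

The contribution is the proof. We use the alternating form of the descent spectral sequence, whose $k$-th column involves only $k$-point subsets of the sets $K(f)$. If $K(f)$ has only even cohomology, the fibre over $f$ contributes $\Lambda^kH^*(K(f))$ to that column. Thus an infinite singular set with total Betti number at most 4 is invisible for $k\ge5$, just like a set of four points. For $k\le4$, only the linear conditions imposed by at most four points matter.

This removes the order complex and its topology, all the links, the second spectral sequence and the Stein argument. We also need no moduli spaces or Hodge theory. The inputs are textbook sheaf cohomology [Br] and elementary algebraic geometry.

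The spectral sequence itself is known. Goryunov and Mond [GM] introduced it for finite maps. Banerjee [Ba] and Das–Howe [DH] use versions of it to compute the cohomology of discriminant complements in a stable range. Its counting analogues appear in [VW] and in the Hasse–Weil sieve of [BFP]. From [V] I take three ideas: discarding dependent configurations, the treatment of five- and six-point configurations, and the use of the factor $1+t$ to exclude differentials. Everything needed from these sources is proved below.

## 2. Inclusion–exclusion

Let $B_k(X)$ be the space of $k$-element subsets of a quasi-projective variety $X$. It carries the rank one local system $\pm\mathbb Q$ given by the sign character of $\mathfrak S_k$. For a variety $Y$ with a map to $B_k(X)$, write
$$A^*(Y)=H_c^*(Y;\pm\mathbb Q),$$
and call $Y$ *null* if $A^*(Y)=0$. We use three standard facts.

* **(a)** Removing a null open or closed subvariety does not change $A^*$ (the long exact sequence).
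* **(b)** If all fibres of a map $Y\to T$ are null, then $Y$ is null (the Leray spectral sequence with compact supports).
* **(c)** Passing from $Y$ to a complex vector bundle of rank $r$ over $Y$ shifts $A^*$ up by $2r$ (the Thom isomorphism).

A superscript "sgn" denotes the summand on which $\mathfrak S_k$ acts by the sign character.

**Lemma 1.** *Let $W\subset V\times X^k$ be an $\mathfrak S_k$-stable subvariety, and let $W'\subset W$ be the part where the $k$ points are distinct. Then $H_c^*(W)^{\rm sgn}=A^*(W'/\mathfrak S_k)$. In particular, if $H_c^*(X)$ lies in even degrees, then*
$$A^*(B_k(X))=\Lambda^kH_c^*(X).\tag{1}$$

*Proof.* The quotient map $p:W\to W/\mathfrak S_k$ is finite, so $H^*_c(W)^{\rm sgn}$ is the compactly supported cohomology of the sheaf $(p_*\mathbb Q)^{\rm sgn}$. On $W'/\mathfrak S_k$ this sheaf is $\pm\mathbb Q$. Its other stalks are zero, since an alternating function vanishes at any point fixed by a transposition. For (1), take $W=\{0\}\times X^k$ and apply the Künneth formula. ∎

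For example, $B_2(\mathbb C)$ is null, and so is $B_k(\mathbb P^m)$ for $k>m+1$. Now put
$$Z_k=\{(f,S)\in V\times B_k(\mathbb P^n): S\subset K(f)\},\qquad Z_0=V.$$

**Lemma 2.** *There is a first quadrant spectral sequence*
$$E_1^{k,q}=A^q(Z_k)\ \Longrightarrow\ H_c^{k+q}(U).$$

*Proof.* Let $W_k=\{(f,x_1,\dots,x_k):x_i\in K(f)\text{ for all }i\}$. The projection $\pi_k:W_k\to V$ is proper. The sheaves of singular cochains on $W_k$ form a flabby resolution $\mathcal C_k^\bullet$ of $\mathbb Q$, functorial in the space. Let $p_i:W_{k+1}\to W_k$ forget $x_i$. The operator $\delta=\sum_i(-1)^{i-1}p_i^*$ has square zero and takes alternating cochains to alternating cochains. Hence
$$\mathcal A^{k,q}=(\pi_{k*}\mathcal C_k^q)^{\rm sgn}\qquad(k,q\ge0)$$
is a double complex of flabby sheaves on $V$.

Over $U$ only the column $k=0$ is nonzero, and it resolves $\mathbb Q$. At a point $f\notin U$, the stalk of column $k$ has cohomology $H^*(K(f)^k)^{\rm sgn}$, by proper base change. Choose $a\in K(f)$ and put $s(x_1,\dots,x_k)=(a,x_1,\dots,x_k)$. Then $s^*$ preserves alternating classes, and $s^*\delta+\delta s^*=\mathrm{id}$. So the total complex is exact at $f$.

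The total complex is therefore a flabby resolution of the extension by zero of $\mathbb Q_U$, and its compactly supported sections compute $H_c^*(U)$. Filter them by $k$. Since $\pi_k$ is proper, $E_1^{k,q}=H_c^q(W_k)^{\rm sgn}$, which is $A^q(Z_k)$ by Lemma 1. ∎

This argument puts no restriction on $\dim K(f)$, and it works for hypersurfaces of any degree and dimension.

We say that $E_r^{k,q}$ has *index* $i=2D-k-q$. By Poincaré duality, the terms of $E_\infty$ of index $i$ have total dimension $\dim H^i(U)$. Every differential increases $k$ and lowers the index by one.

## 3. At most four points

**Lemma 3.** *For $k\le4$, column $k$ of $E_1$ has a basis labelled by the $k$-element subsets of $\{1,3,\dots,2n+1\}$. The index of a basis element is the sum of its subset.*

*Proof.* The fibre of $Z_k\to B_k(\mathbb P^n)$ over $S$ is the linear space $L(S)=\{f:S\subset K(f)\}$. These spaces are the kernels of a map of vector bundles, so they form a vector bundle over any subvariety on which $\dim L(S)$ is constant.

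The linearly dependent sets $S$ with at most four points form three families, each closed once the earlier ones are removed. All three are null, by (b):

1. *Three or four collinear points.* Sending $S$ to its line has null fibre $B_k(\mathbb P^1)$.
2. *Three collinear points and a point off their line.* Sending $S$ to the line and the extra point has null fibre $B_3(\mathbb P^1)$.
3. *Four coplanar points, no three collinear.* Send $S$ to its plane. The fibre is the null space $B_4(\mathbb P^2)$ with its families 1 and 2 removed, so it is null by (a).

For fixed $k$, the dimension of $L(S)$ is constant on each family. Indeed, each is a single $GL_{n+1}$-orbit, except for four collinear points. In that case $L(S)$ depends only on the line: $K(f)$ is cut out by forms of degree at most 3, so it contains the line whenever it contains $S$. By (a) and (c), we may delete all dependent sets from both $B_k(\mathbb P^n)$ and $Z_k$ without changing $A^*$.

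An independent set $S$ may be moved to a set of coordinate points. A form of degree $d$ is singular at the $i$-th coordinate point exactly when the coefficients of $x_i^{d-1}x_j$, $0\le j\le n$, vanish. For $d\ge3$ these monomials are distinct for distinct pairs $(i,j)$. For a triple of quadratic forms, the condition is that the three coefficients of $x_i^2$ vanish. In every case $\dim L(S)=D-k(n+1)$.

By (c) and (1), $A^*(Z_k)$ is therefore $\Lambda^kH^*(\mathbb P^n)$, shifted up by $2D-2k(n+1)$. (If $k>n+1$, both are zero.) Let $h$ be the hyperplane class. The basis element $h^{a_1}\wedge\dots\wedge h^{a_k}$, where $0\le a_1<\dots<a_k\le n$, has index $\sum_j(2n+1-2a_j)$. ∎

## 4. At least five points

Call a projective variety $K$ *small* if $H^*(K)$ lies in even degrees and has total dimension at most 4. By (1), $B_k(K)$ is then null for all $k\ge5$.

**Lemma 4.** *The set $K(f)$ is small, except possibly when $f$ is a squarefree quartic.*

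*Proof.* *Plane cubics and triples.* Here $K(f)$ is cut out in $\mathbb P^2$ by quadratic forms. If they have no common factor, it has at most four points, by Bézout's theorem. Otherwise it is a smooth conic, or the union of a line and a linear subspace, or all of $\mathbb P^2$. These are all small.

*Quartics that are not squarefree.* Here $f$ is $0$, or $g^2$ with $g$ an irreducible quadratic form, or $\ell^2g$ with $\ell$ linear. Accordingly $K(f)$ is the plane, a smooth conic, or the union of $\{\ell=0\}$ and the linear subspace where $g$ is singular.

*Cubic surfaces.* If $K(f)$ lies in a plane, it is cut out in that plane by quadratic forms, so it is small as above. Otherwise we may assume that it contains the four coordinate points, so that
$$f=x_0x_1x_2x_3\sum_{i=0}^3 c_i/x_i .$$
Rescaling $f$ and the coordinates makes every nonzero $c_i$ equal to 1. Let $m$ be the number of nonzero $c_i$.

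* If $m=0$, then $K(f)=\mathbb P^3$.
* If $m=1$ or $2$, then $f$ is a product of three independent linear forms, and $K(f)$ is three concurrent lines.
* If $m=3$, say $f=x_3(x_0x_1+x_0x_2+x_1x_2)$, then $K(f)$ is a smooth conic and a point.
* If $m=4$, then $K(f)$ is the four coordinate points. Indeed, $\sum 1/x_i$ has no critical point with all $x_i\neq0$. If, say, $x_0=0$, then three of the partial derivatives of $f$ become $x_2x_3$, $x_1x_3$ and $x_1x_2$.

The cohomology is even in each case, of total dimension $4,4,3,4$ respectively. ∎

**Lemma 5.** *The columns $k\ge5$ of $E_1$ vanish, except for column 6 in the case of quartics. Graded by index, that column has Poincaré polynomial $t^6(1+t)(1+t^3)(1+t^5)$.*

*Proof.* Let $k\geq5$. The fibre of $Z_k\to V$ over $f$ is $B_k(K(f))$. By Lemma 4 and (b), $Z_k$ is null in every case except quartics. For quartics, the same argument and (a) let us replace $Z_k$ by its open subset $Z_k^\circ$ where $f$ is squarefree.

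An irreducible plane curve of degree $e$ has at most $(e-1)(e-2)/2$ singular points. So an irreducible quartic, a line with an irreducible cubic, and a pair of distinct smooth conics each have at most four. Thus a squarefree quartic with at least five singular points is one of the following:

* two lines and a smooth conic, with exactly five singular points;
* four lines, no three concurrent, with exactly six singular points.

In particular $Z_k^\circ=\emptyset$ for $k\ge7$.

*The case $k=5$.* For both kinds of curve, any set $S$ of five singular points consists of the intersection point of two lines and two more points on each of them. These two lines are determined by $S$. Consider the fibre of $Z_5^\circ$ over a given pair of lines, say $x=0$ and $y=0$. There
$$S=\{(0:0:1),\ (1:0:a_1),\ (1:0:a_2),\ (0:1:b_1),\ (0:1:b_2)\},$$
and $f=xyg$, where the quadratic form $g$ vanishes at the last four points and is divisible by neither $x$ nor $y$. This means that
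$$g=c\,\big[(z-a_1x)(z-a_2x)+(z-b_1y)(z-b_2y)-z^2\big]+c'xy,\qquad c\in\mathbb C^*,\ c'\in\mathbb C.$$
Conversely, every such $f$ is squarefree and singular on $S$. So the fibre is $\mathbb C^*\times\mathbb C\times B_2(\mathbb C)\times B_2(\mathbb C)$. Since $B_2(\mathbb C)$ is null, (b) shows that the fibre is null, and then that $Z_5^\circ$ is null.

*The case $k=6$.* The group $GL_3$ acts transitively on the products of four linear forms in general position, with finite stabilizer $\Gamma$. Hence $Z_6^\circ\cong GL_3/\Gamma$. A transposition of two of the four lines permutes the six intersection points by a product of two transpositions, so $\pm\mathbb Q$ is trivial on $Z_6^\circ$. Since $GL_3$ is connected, $\Gamma$ acts trivially on $H^*(GL_3)$. Poincaré duality now gives
$$\dim A^q(Z_6^\circ)=\dim H^{18-q}(GL_3).$$
Here $D=15$, so the index is $30-6-q=6+(18-q)$. Finally, $P_{GL_3}=(1+t)(1+t^3)(1+t^5)$. ∎

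## 5. Proof of the theorem

By Lemmas 3 and 5, the page $E_1$, graded by index, has Poincaré polynomial $(1+t)\Phi(t)$. The indices in its nonzero columns are as follows.

| | $k=0$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k=6$ (quartics only) |
|---|---|---|---|---|---|---|
| $n=2$ | 0 | 1, 3, 5 | 4, 6, 8 | 9 | | 6, 7, 9, 10, 11, 12, 14, 15 |
| $n=3$ | 0 | 1, 3, 5, 7 | 4, 6, 8, 8, 10, 12 | 9, 11, 13, 15 | 16 | |

Let $\rho_i$ be the sum of the ranks of all differentials, on all pages, from index $i+1$ to index $i$. Then
$$P_U=(1+t)\Big(\Phi-\sum_i\rho_it^i\Big).$$

The resultant of the $n+1$ forms defining $K(f)$ is a homogeneous polynomial of positive degree in $f$, with no zeros on $U$. It pulls back a generator of $H^1(\mathbb C^*)$ to a class that is nonzero on each fibre of $U\to N$. By the Leray–Hirsch theorem, $P_U=(1+t)P_N$. Hence
$$P_N=\Phi-\sum_i\rho_it^i .$$
Betti numbers are nonnegative, so $\rho_i\ne0$ is possible only if $t^i$ occurs in $\Phi$.

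On the other hand, $\rho_i\neq0$ requires an entry $i+1$ to the left of an entry $i$ in the relevant row of the table.

* For $n=2$ this forces $i\in\{4,7\}$, while the exponents of $\Phi$ lie in $\{0,3,5,6,8,9,11,14\}$.
* For $n=3$ it forces $i\in\{4,6,9,11\}$, while the exponents of $\Phi$ are $0,3,5,7,8,10,12,15$.

So every $\rho_i$ is zero, and the theorem follows. ∎

**Remark.** Plane curves of degree at most 2, the remaining cases in the range of [V], are classical. Lines form a $\mathbb P^2$. Smooth conics form $PGL_3(\mathbb C)/SO_3(\mathbb C)$, which is homotopy equivalent to $PU(3)/SO(3)$. This is a closed orientable 5-manifold with finite $\pi_1$ and $\pi_2$, so its Poincaré polynomial is $1+t^5$.
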